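\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sR}{{}^*\R}
\newcommand{\sZ}{{}^*\Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\dpr}{dp-rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Discrete and closed sets in strong OAGs]{Discrete and closed sets in strong definably complete ordered Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

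\begin{abstract}
We show that in a definably complete expansion of an ordered Abelian group whose theory is strong, every definable discrete set, of any arity, can be defined from the ordered group and finitely many pseudo-arithmetic sets. In the densely ordered case, these sets and an o-minimal structure on one interval generate the open core (Theorem~\ref{main}). If moreover the burden is at most $n$, then $2n-3$ common differences suffice, and this bound is optimal (Theorem~\ref{count}). For $n=2$ this recovers a theorem of Dolich and Goodrick. We also compute the dp-rank of the open core and answer their question on difference sets.
\end{abstract}

\maketitle

\section{Introduction}

This article describes the discrete sets, and more generally the closed sets, definable in a definably complete expansion $\mc R=\langle R;+,<,\ldots\rangle$ of an ordered Abelian group (OAG) whose theory is strong. For a discrete $D\subseteq R$, let $D'$ be the set of differences between consecutive points. The simplest infinite discrete sets are the \emph{pseudo-arithmetic} ones, for which $D'$ is a singleton.

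Dolich and Goodrick \cite{DG1} proved that if $R$ is Archimedean, then every definable discrete $D\subseteq R$ is a finite union of points and arithmetic progressions. In \cite{DG2} they turned to general groups. They bounded the number of times that $D\mapsto D'$ can be applied before a finite set is reached, in terms of the burden. For densely ordered $\mc R$ of burden $2$, they showed that every definable discrete $D\subseteq R$ is definable in a single model $\langle R;+,<,G\rangle$ of the theory of $\langle\R;+,<,\Z\rangle$. Fujita \cite{F2} studied sets of higher arity, again in burden $2$. On the real line, the open core was described by Walsberg \cite{W} for strongly dependent structures and by And\'ujar Guerrero \cite{AG} for strong ones; there it has dp-rank at most $2$.

The analysis in \cite{DG2} starts from the finiteness of $D'$, which can fail in burden $3$. Our first result needs no bound on the burden and no Archimedean hypothesis.

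\begin{thm}\label{main}
Let $\mc R$ be a definably complete expansion of an OAG whose theory is strong.
\begin{enumerate}
\item Every definable discrete set $X\subseteq R^k$ is definable in $\langle R;+,<,E_1,\ldots,E_m\rangle$ for some pseudo-arithmetic sets $E_i\subseteq R$ which are $\emptyset$-definable in $\mc R$.
\item Suppose that $\mc R$ is densely ordered and defines an infinite discrete set. Then there is $e>0$ such that the open core $\mc R^\circ$ induces an o-minimal structure on $[0,e]$, and $\mc R^\circ$ is interdefinable with the expansion of $\langle R;+,<\rangle$ by this o-minimal structure and the definable pseudo-arithmetic sets.
\end{enumerate}
\end{thm}

When $\mc R$ is discretely ordered, part (1) applies to all definable sets. It thus extends to nonstandard models the theorem that $\langle\Z;+,<\rangle$ has no proper strong expansion \cite[Corollary 2.20]{DG1}, which rests on work of Michaux and Villemaire \cite{MV}.

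Call $v>0$ a \emph{step} if $E'=\{v\}$ for some infinite definable discrete $E$. A \emph{scale} is the Archimedean class of a step. Let $d=d(\mc R)$ be the number of scales.

\begin{thm}\label{count}
Let $\mc R$ be a densely ordered, definably complete expansion of an OAG, of burden at most $n$, where $n\geq2$. Then $d\leq n-1$, and there is a set of at most $2n-3$ steps from which the steps of the sets $E_i$ in Theorem~\ref{main}(1) can always be taken. For each $n$ there is an example in which $2n-3$ steps are necessary.

Consequently there are subgroups $G_1,\ldots,G_m$ of $R$, with $m\leq 2n-3$ and $\langle R;+,<,G_i\rangle\equiv\langle\R;+,<,\Z\rangle$ for each $i$, such that every definable discrete subset of every $R^k$ is definable in $\langle R;+,<,G_1,\ldots,G_m\rangle$.
\end{thm}

The optimality concerns the number of steps. We make no such claim for the groups $G_i$, which need not be definable in $\mc R$. Our third result shows that the scales determine the dp-rank.

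\begin{thm}\label{rank}
Let $\mc R$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item If $\mc R$ is discretely ordered, then it is strongly dependent. If $d$ is finite, its dp-rank is $d$.
\item If $\mc R$ is densely ordered, then $\mc R^\circ$ is strongly dependent. If $d$ is finite, the dp-rank of $\mc R^\circ$ is $d+1$, and $\mc R$ itself has dp-rank $d+1$ exactly when it is locally o-minimal.
\end{enumerate}
If $d$ is infinite, then $\mc R$ does not have finite burden.
\end{thm}

In a locally o-minimal structure every definable unary set is definable from discrete ones. So the case $n=2$ of Theorems~\ref{count} and~\ref{rank} gives both assertions of \cite[Theorem 1.3]{DG2}. Finally, in Section~\ref{examples} we show that \cite[Theorem 1.1]{DG2} is sharp for densely ordered groups, and that $D'$ can meet infinitely many Archimedean classes in dp-rank $3$. This answers \cite[Question 1.2]{DG2} negatively.

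From \cite{DG1,DG2} we borrow the inp-pattern built from nested discrete sets, the counting of recurrent words (which goes back to Morse and Hedlund \cite{MH}), and the construction of the groups $G_i$. The new ingredients are the linearity of definable functions along discrete sets (Section~2) and the analysis of a point one scale at a time (Section~3).

\subsection{Notation and conventions}

``Definable'' allows parameters. The structure $\mc R$ is \emph{definably complete} if each nonempty definable subset of $R$ that is bounded above has a supremum. Its group is then either divisible or a $\Z$-group. The \emph{open core} $\mc R^\circ$ is the structure on $R$ generated by the closed definable sets. A densely ordered, definably complete structure is \emph{locally o-minimal} if every definable unary set has discrete boundary.

We write $a\ll b$ if $n|a|<|b|$ for all $n\in\N$, and $a=O(b)$ if $|a|\leq n|b|$ for some $n\in\N$. We write $a\asymp b$ if $a=O(b)$ and $b=O(a)$. The convex hull of $X\subseteq R$ is $\hull(X)$. A set is \emph{$t$-separated} if its points are at distance at least $t$ from one another. For $t>0$ put
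\[X^{[t]}=\{x\in X: X\cap(x,x+t)=\emptyset\},\]
which is $t$-separated. For a definable discrete $D\subseteq R$, let $S_D$ be its successor function and let $\fl{x}_D$ be its greatest element $\leq x$, when these exist. The \emph{gap} at $x\in D$ is $S_D(x)-x$. We set $D^{(0)}=D$ and $D^{(n+1)}=(D^{(n)})'$. Partial functions are extended by $0$ when convenient.

Consider an array of sets $X_{t,j}$ ($t<\kappa$, $j<\omega$) in which each row is drawn from one definable family. It is an \emph{inp-pattern} of depth $\kappa$ in $Y$ if each row is $k$-inconsistent for some $k$ and each path $\{X_{t,\eta(t)}:t<\kappa\}$ is consistent with $Y$. It is an \emph{ict-pattern} in $Y$ if for each $\eta$ some $x\in Y$, in an elementary extension, lies in $X_{t,j}$ exactly when $j=\eta(t)$. When finite, the greatest depths of such patterns are the \emph{burden} and the \emph{dp-rank} of $Y$. A theory is \emph{strong} if it has no inp-pattern of infinite depth, and \emph{strongly dependent} if it has no such ict-pattern.

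\begin{fact}\label{basic}
Let $\mc R$ be strong and definably complete.
\begin{enumerate}
\item \cite[Corollaries 2.13 and 2.17]{DG1} A definable discrete $D\subseteq R$ has no accumulation point, and the image of $D^k$ under a definable function to $R$ is discrete. If $\mc R$ is densely ordered, every nowhere dense definable subset of $R$ is discrete.
\item If $\mc R$ is densely ordered, then $\mc R^\circ$ is locally o-minimal, by (1) and \cite[Theorem 1.1]{F1}; see also \cite{AG}.
\item \cite[Theorem 2.3]{FKK} If $\mc R$ is locally o-minimal, the discontinuities of a definable function $R\to R$ form a discrete set.
\end{enumerate}
\end{fact}

By (1), a definable discrete $D\subseteq R$ with at least two points has a least gap. Also, its nonempty definable subsets that are bounded below have least elements, and dually. We may therefore argue by induction along $D$.

\begin{fact}[\cite{KOU}; see {\cite[Chapter 4]{S2}}]\label{subadd}
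For definable sets in any theory, $\dpr(X\times Y)\leq\dpr(X)+\dpr(Y)$. If neither $X$ nor $Y$ has an ict-pattern of infinite depth, then neither does $X\times Y$.
\end{fact}

\section{Gaps and chains in strong OAGs}

This section shows that a definable function is eventually linear along any sequence of consecutive, roughly evenly spaced points of a discrete set.

\begin{ass}\label{standing}
From now until Section~\ref{examples}, $\mc R$ is a strong, definably complete expansion of an OAG, and is a monster model of its theory.
\end{ass}

\begin{definition}
A \emph{regular chain} in a definable discrete set $F$ is a sequence $a_n=S_F^n(a_0)$, $n\in\N$, such that $\tau\leq a_{n+1}-a_n\leq C\tau$ for all $n$, for some $\tau>0$ and $C\in\N$. The \emph{trace} of a set $X$ is $\{n:a_n\in X\}$.
\end{definition}

\begin{prop}\label{chain}
If $(a_n)$ is a regular chain and $f$ is a definable function, then for some $m\geq1$ the sequence $f(a_{n+m})-f(a_n)$ is eventually $m$-periodic.
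\end{prop}

\subsection{Critical values}

We need two kinds of inp-pattern. The first is a variant of \cite[Lemma 2.10]{DG1} and \cite[Theorem 2.14]{DG2}.

\begin{lem}\label{down}
Let $\kappa\leq\omega$ and let $Y_i\subseteq[0,s_i]$, $i<\kappa$, be infinite definable sets. Suppose that whenever $i+1<\kappa$, the set $Y_i$ is $t_i$-separated and $2s_{i+1}\leq t_i$. Then $R$ has an inp-pattern of depth $\kappa$ in which the sets of each row are pairwise disjoint. Hence $\kappa$ is finite. Moreover, the sum map on $\prod_iY_i$ is injective.
\end{lem}

\begin{proof}
Put $r_0(x)=x$, $p_i(x)=\fl{r_i(x)}_{Y_i}$ and $r_{i+1}=r_i-p_i$, except that $p_i=r_i$ if $i$ is the last index. Since $2s_{j+1}\leq t_j\leq s_j$, for $y_j\in Y_j$ we have $y_{i+1}+\dots+y_n<2s_{i+1}\leq t_i$. Thus $p_i(y_0+\dots+y_n)=y_i$. The conditions $p_i(x)=y$, for infinitely many $y\in Y_i$, form row $i$.
\end{proof}

\begin{lem}\label{up}
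There are no definable discrete sets $F_k$, $k\in\N$, with $F_k'\subseteq[t_k,u_k]$ and $0<t_k\leq u_k\ll t_{k+1}$, such that for every $n$ the hulls of $F_0,\ldots,F_n$ contain a common closed interval of length $3u_n$.
\end{lem}

\begin{proof}
For $k\geq1$ let $c_k=3u_{k-1}$, and let row $k$ consist of the conditions
\[jc_k\leq x-\fl{x}_{F_k}<(j+1)c_k\qquad(j\in\N).\]
We realize a path $\eta$ through rows $1,\ldots,n$. Let $z_{n+1}$ be the left end of the common interval. For $k=n,\ldots,1$, let $p_k$ be the least point of $F_k$ that is $\geq z_{k+1}$, and let $z_k=p_k+\eta(k)c_k$. Then $0\leq z_k-z_{k+1}\leq2u_k$, so all these points stay in the interval, and $0\leq z_1-z_k<c_k$. Hence
\[\eta(k)c_k\leq z_1-p_k<(\eta(k)+1)c_k<t_k.\]
So $p_k=\fl{z_1}_{F_k}$, and $z_1$ realizes the path. This gives an inp-pattern of infinite depth.
\end{proof}

\begin{lem}\label{crit}
For each $A$-definable family $\mc X$ of subsets of $R$ there are $K\in\N$ and finitely many positive elements of $\dcl(A)$, called \emph{critical values}, with the following property. If $0<t\leq s$, $X\in\mc X$, and $X^{[t]}$ has $K$ points in a closed interval of length $s$, then $[t,s]$ contains a critical value.
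\end{lem}

\begin{proof}
Call $[t,s]$ \emph{$K$-rich} if it satisfies the hypothesis for some $X\in\mc X$. For $K\geq3$ this implies $2t\leq s$. Suppose that for every $K$ there are $K$ pairwise disjoint $K$-rich intervals. List them in decreasing order and keep every second one, so that $2s_{i+1}\leq t_i$. Translating the witnessing sets and using compactness, we obtain the hypothesis of Lemma~\ref{down} with $\kappa=\omega$, which is impossible. So fix $K\geq3$ for which there are no $K$ disjoint $K$-rich intervals.

Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the infimum of the $s$ for which some $[t,s]$ with $t>\sigma_j$ is $K$-rich, as long as there is one. If $\sigma_K$ were defined, we could choose $K$ disjoint $K$-rich intervals from the top down, the $j$-th having left end above $\sigma_{j-1}$. So the process stops. In particular $\sigma_1>0$, since otherwise it would never stop. A $K$-rich interval $[t,s]$ contains the first $\sigma_j$ that is $\geq t$.
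\end{proof}

\begin{cor}\label{proj}
A definable discrete set $X\subseteq R^k$ is contained in $D^k$ for some definable discrete $D\subseteq R$.
\end{cor}

\begin{proof}
We may assume that $\mc R$ is densely ordered, and it suffices to show that each coordinate projection $\pi(X)$ is discrete. First let $X$ be $t$-separated in the maximum norm, and use induction on $k$. If $J$ is an interval of length less than $t$, then $X\cap\pi^{-1}(J)$ is the graph of a function on a $t$-separated subset of $R^{k-1}$. By induction and Fact~\ref{basic}(1), $\pi(X)\cap J$ is discrete. So $\pi(X)$ is discrete.

In general, let $X_t$ be the set of points of $X$ at distance at least $t$ from all the others. The discrete sets $\pi(X_t)$ form a chain with union $\pi(X)$. Choose $s>0$ below the critical values of this family. Each $\pi(X_t)$ has fewer than $K$ points in any interval of length $s$, and hence so does $\pi(X)$.
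\end{proof}

\subsection{Establishing Proposition~\ref{chain}}

Fix a regular chain $(a_n)$ in $F$, with $\tau$ and $C$ as in the definition. We may assume that $a_0=\min F$. Write $g\approx h$ for $g-h\ll\tau$, and let $g_n=a_{n+1}-a_n$.

By saturation, choose $\varepsilon\geq0$ with $\varepsilon\ll\tau$ such that $|g|\leq\varepsilon$ for every $g\approx0$ in the countable group generated by the $a_n$. On this group, $\approx$ agrees with the definable relation $|g-h|\leq\varepsilon$. Let $T_h(x)$ be the point of $F$ within $\varepsilon$ of $x+h$, when there is exactly one.

\begin{lem}\label{periodic}
Let $\mc X$ be a definable family of subsets of $F$. There is $m\geq1$ such that for every $X\in\mc X$ the following word is eventually $m$-periodic: its $n$-th letter records the $\approx$-class of $g_n$ and whether $a_n\in X$.
\end{lem}

\begin{proof}
\emph{Step 1: the alphabet is finite.} Apply Lemma~\ref{crit} to the family of sets $(F\cap[a_0,b])'$, $b\in R$. Suppose that the $g_n$ fall into infinitely many $\approx$-classes. Then the standard parts of the ratios $g_n/\tau$ accumulate in the real interval $[1,C]$. So we can find $K+1$ pairwise inequivalent $g_n$ whose spread $s$ is less than every critical value that is not $\ll\tau$.

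These points belong to a finite member of the family, which between any two of them has a gap $\asymp\tau$. Lemma~\ref{crit} gives a critical value in $[t,s]$ for some $t\asymp\tau$. This contradicts the choice of $s$.

\emph{Step 2: for each definable family of subsets of $F$ there is $L\in\N$ such that every infinite trace of a member meets all sufficiently late blocks of $L$ consecutive integers.} Choose $L$ so that $L\tau$ exceeds every critical value that is $O(\tau)$. If the trace of a member $X$ had $K$ gaps of length at least $L$, then $X^{[L\tau]}$ would have $K$ points in an interval of length $O(\tau)$. This is impossible.

\emph{Step 3.} Fix $X\in\mc X$ and consider the factor of its word occupying positions $p,\ldots,p+k-1$. Put $b=a_p$ and $c=a_{p+k}$. The set of positions at which this factor occurs is the trace of the set of $x\in F$ such that
\begin{itemize}
\item $T_{x-b}$ is defined on $F\cap[b,c]$ and maps it onto a convex subset of $F$, and
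\item for $z\in F\cap[b,c)$, we have $z\in X$ if and only if $T_{x-b}(z)\in X$.
\end{itemize}
As $X$, $b$ and $c$ vary, these sets form one definable family. Let $L$ be given by Step 2 for this family. Distinct factors of the same length start at different positions, so at most $L$ factors of each length occur infinitely often.

The number of such recurrent factors is nondecreasing in the length, so it is the same for some lengths $k$ and $k+1$. Far enough along the word, all factors of these two lengths are recurrent, and each factor of length $k$ determines the next letter. The word is therefore eventually periodic with period at most $L$. Take $m=L!$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
We first make all the gaps equivalent. Let $m_0$ be the least eventual period of the classes of the $g_n$, and suppose that periodicity holds from $N$ on. Beyond $N$, the factor of length $m_0$ at $N$ occurs exactly at the positions $N+km_0$. By Step 3 above, $(a_{N+km_0})_k$ is thus a regular chain in a definable subset of $F$. It suffices to prove the proposition for this chain and the functions $f\circ S_F^i$, $i<m_0$, and then to take a common multiple of the periods.

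So we may assume that $g_n\approx p$ for all $n$, where $p=g_0$. Then $T_{jp}(a_n)=a_{n+j}$. Apply Lemma~\ref{periodic} to the sets
\[\{x\in F:\ \pm(f(T_hT_hx)-2f(T_hx)+f(x))>0\}\qquad(h\in R)\]
to obtain $m$, and then take $h=mp$. We find that the sign of $f(a_{n+2m})-2f(a_{n+m})+f(a_n)$ is eventually $m$-periodic. We must show that it is eventually zero.

Suppose not. Replacing $f$ by $-f$ if necessary, there is $r$ such that for $u_k=f(a_{r+km})$ the differences $\delta_k=u_{k+1}-u_k$ are strictly increasing. The set $\{r+km:k\in\N\}$ is the trace of
\[F_r=\{x\in F:\ \exists y\in F\ (a_r\leq y\leq x\ \wedge\ |x-a_r-m(y-a_r)|\leq\varepsilon)\}.\]
Apply Lemma~\ref{crit} to the family of sets $\{f(T_hx)-f(x):x\in F_r\cap[b,c]\}$, with parameters $h,b,c$. For $l>k+K$ this family contains
\[\{u_{i+l-k}-u_i:\ k\leq i\leq k+K\}.\]
The gaps of this set are $\delta_{i+l-k}-\delta_i$ for $k\leq i<k+K$, and they lie between $\delta_l-\delta_{k+K}>0$ and $\delta_{l+K}-\delta_k$. So there is a critical value $\sigma$ with
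\begin{equation}\label{sandwich}
\delta_l-\delta_{k+K}\ \leq\ \sigma\ \leq\ K(\delta_{l+K}-\delta_k).
\end{equation}
By Ramsey's theorem there are $k_1<k_2<\cdots$, with $k_{i+1}>k_i+K$, such that a single $\sigma$ works for all pairs $k_i<k_j$. Add the right-hand inequalities for the pairs $(k_{2i},k_{2i+1})$, $1\leq i\leq K+1$. Since $\delta$ is increasing, this gives
\[(K+1)\sigma\leq K(\delta_{k_{2K+4}}-\delta_{k_1+K}).\]
That contradicts the left-hand inequality in \eqref{sandwich} for the pair $(k_1,k_{2K+4})$.
\end{proof}

\section{Fine structure for discrete sets in the strong case}

Here we prove Theorem~\ref{main}(1) and the upper bounds in Theorem~\ref{count}. The plan is to write a point of a discrete set as a finite sum of points at decreasing scales, at each of which all definable functions are linear. Throughout, $A$ denotes a small definably closed set.

\begin{definition}
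For $v>0$, a \emph{$v$-progression} is a nonempty definable discrete set all of whose gaps equal $v$. It is \emph{based} if its least element is $0$. A \emph{$(v,w)$-link} is a definable function $\lambda$ on a based $v$-progression such that $\lambda(0)=0$ and $\lambda(z+v)=\lambda(z)+w$ whenever both sides are defined. Let $Z_v$ be the union of the sets $E\cup-E$ over all based $v$-progressions $E$, and let $H_v=\hull(Z_v)$.
\end{definition}

The infinite progressions are the definable pseudo-arithmetic sets. The next lemma is essentially in \cite[Section 3.3]{DG2}.

\begin{lem}\label{prog}
\begin{enumerate}
\item Of two based $v$-progressions, one is an initial segment of the other. Two $(v,w)$-links agree where both are defined.
\item The members of a definable family that are based $v$-progressions are all contained in one based $v$-progression definable over $v$. Every $(v,w)$-link extends to one definable over $v,w$.
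\item $Z_v$ is a subgroup with least positive element $v$, and every $v$-progression is a convex subset of a coset of $Z_v$. The subgroup $Z_{mv}=mZ_v$ has index $m$ in $Z_v$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), consider a least point of disagreement. For (2), enlarge the family to a $\emptyset$-definable one and take the union of those members that are based $v$-progressions, or $(v,w)$-links.

For (3), let $E$ be based. Induction along $E$ shows that nonnegative differences of its elements lie in $E$. It shows that $E+E$ is contained in $E$ if $E$ is unbounded, and in the progression $E\cup(E+\max E)$ otherwise. It also shows that every element of $E$ is $mz+iv$ with $z\in E$ and $0\leq i<m$. Finally, $mE$ is a based $mv$-progression, and a based $mv$-progression $E_1$ is contained in $mE_2$ for the $v$-progression $E_2=E_1+\{0,v,\ldots,(m-1)v\}$.
\end{proof}

In particular, an infinite $A$-definable $v$-progression splits into $m$ $A$-definable $mv$-progressions, its \emph{classes modulo $m$}.

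\subsection{Cuts and generic points}

A \emph{cut} over $A$ is a maximal convex subset of $R\setminus A$. Note that a nonempty $A$-definable discrete set has a point in $A$.

\begin{lem}\label{cut}
Let $\Gamma$ be a cut over $A$ and let $D$ be an $A$-definable discrete set.
\begin{enumerate}
\item If $D$ misses $\Gamma$, it misses an open interval $J\supseteq\Gamma$ with endpoints in $A\cup\{\pm\infty\}$.
\item If $D$ meets $\Gamma$, then for every $z\in\Gamma$ the point $\fl z_D$ and its successor exist and lie in $\Gamma$. If moreover $D$ is $t$-separated with $t\in A$, then $\Gamma+t=\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z\in\Gamma$, and let $p\leq z<q$ be consecutive points of $D\cup\{\pm\infty\}$. If one of $p,q$ is outside $\Gamma$, then it is infinite or an element of $A$ lies weakly between it and $z$. In either case both $p$ and $q$ belong to $A\cup\{\pm\infty\}$, and $\Gamma\subseteq(p,q)$. This proves (1) and the first part of (2). For the last part, $\Gamma+t$ is a cut over $A$, and it contains $p+t\in[p,q]\subseteq\Gamma$.
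\end{proof}

Call $\Gamma$ \emph{marked} if some $A$-definable discrete set meets it.

\begin{lem}\label{top}
If $\Gamma$ is marked, there is a positive $\tau\in A$ such that
\begin{enumerate}
\item some $A$-definable $\tau$-separated set meets $\Gamma$; and
\item for each $A$-definable discrete $D$ there is $C\in\N$ such that the gaps of $D$ at points of $\Gamma$ are at most $C\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Theta$ be the set of positive $t\in A$ such that some $A$-definable $t$-separated set meets $\Gamma$. We claim that if an $A$-definable discrete $D$ meets $\Gamma$, then its gaps in $\Gamma$ are at most $Cs$ for some $s\in\Theta$ and $C\in\N$.

Let $\sigma_1<\dots<\sigma_k$ be the critical values of the family $\{D\}$; here $k\geq1$, as $D$ is infinite. The set $D^{[2\sigma_k]}$ is finite, so it misses $\Gamma$. Let $j$ be least such that $D^{[2\sigma_j]}$ misses $\Gamma$. The gaps of $D$ in $\Gamma$ are then less than $2\sigma_j$. Put $t=2\sigma_{j-1}$ if $j>1$, and $t=\min D'$ if $j=1$. Then $D_0=D^{[t]}$ meets $\Gamma$, and $[t,\sigma_j)$ contains no critical value.

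If $\sigma_j=O(t)$, take $s=t$. Otherwise let $s=\sigma_j/2K$, rounded down if $\mc R$ is discretely ordered. Since $t\leq Ks<\sigma_j$, every interval of length $Ks$ has fewer than $K$ points of $D_0$. So among any $K$ consecutive points of $D_0\cap\Gamma$, one lies in $D_0^{[s]}$. Thus $s\in\Theta$, and the claim is proved.

It remains to show that $\Theta$ has a greatest Archimedean class. If not, the claim lets us choose $A$-definable $t_k$-separated sets $D_k$ meeting $\Gamma$, whose gaps in $\Gamma$ are at most $u_k$, where $t_k,u_k\in A$ and $u_k\ll t_{k+1}$. By Lemma~\ref{cut}(1), after intersecting $D_k$ with an interval containing $\Gamma$, all its gaps are at most $u_k$. By Lemma~\ref{cut}(2), every $\hull(D_k)$ contains $\Gamma$, and $\Gamma+t_{n+1}=\Gamma$ for all $n$. This contradicts Lemma~\ref{up}.
\end{proof}

We call the Archimedean class of $\tau$ the \emph{scale of $\Gamma$}. The next lemma transfers information from one chain to the whole cut.

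\begin{lem}\label{spread}
Let $F$ be an $A$-definable $t$-separated set, where $t$ lies in the scale of the marked cut $\Gamma$, and let $a_0\in F\cap\Gamma$. Then $a_n=S_F^n(a_0)$ is a regular chain, and the following hold.
\begin{enumerate}
\item An $A$-definable $B\subseteq F$ with finite trace misses $\Gamma$.
\item If $(X_z)_{z\in F}$ is an $A$-definable family and $(X_{a_n})_n$ is eventually periodic, then every $X_{a_n}$ is $A$-definable. In particular, an $A$-definable function that is eventually periodic along the chain takes values in $A$ there.
\end{enumerate}
\end{lem}

\begin{proof}
Regularity follows from Lemmas~\ref{cut} and~\ref{top}. By the same lemmas, if $B$ meets $\Gamma$, then it has a point in $(a_n,a_n+Ct]$ for every $n$, for some $C\in\N$. These points belong to the chain, which proves (1).

For (2), let $m$ be an eventual period. By (1), there is an $A$-definable interval $J\supseteq\Gamma$ such that $S_F^m(z)$ exists and $X_{S_F^m(z)}=X_z$ for all $z\in F\cap J$. Pick $a\in F\cap J\cap A$. By induction upwards and downwards from $a$, each $X_z$ with $z\in F\cap J$ equals $X_{S_F^i(a)}$ for some $i<m$.
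\end{proof}

\begin{lem}\label{exists}
Every marked cut $\Gamma$ is met by an $A$-definable progression whose step lies in the scale of $\Gamma$.
\end{lem}

\begin{proof}
Take $F$ and $(a_n)$ as in Lemma~\ref{spread}. By Proposition~\ref{chain}, for some $m$ the function $g(z)=S_F^m(z)-z$ is eventually $m$-periodic along the chain. Let $v_1$ be a value that it takes infinitely often. Then $v_1\in A$.

Consider the $A$-definable subsets $Y$ of $g^{-1}(v_1)$ whose trace is infinite and eventually $m$-periodic. Choose one whose trace eventually occupies as few residues modulo $m$ as possible. Translation by $v_1$ shifts the tail of this trace by $m$. So the gap function of $Y$ is eventually $m$-periodic along the chain, and its values there are in $A$. Its level sets with infinite trace are again sets of the kind considered. By minimality, the gap function is eventually constant, say equal to $v$.

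By Lemma~\ref{spread}(1), there is an $A$-definable interval $J\supseteq\Gamma$ such that $Y\cap J$ is a $v$-progression. Finally, $t\leq v\leq v_1=O(t)$.
\end{proof}

Thus the scale of a cut is indeed a scale.

\begin{definition}
Let $P$ be an $A$-definable $v$-progression. A point $y\in P\setminus A$ is \emph{generic in $P$ over $A$} if $v$ lies in the scale of the cut of $y$ over $A$.
\end{definition}

\begin{prop}\label{linear}
Let $y$ be generic in the $v$-progression $P$ over $A$, and let $f$ be an $A$-definable function. There are $m\geq1$, $w\in A$ and an infinite $A$-definable $mv$-progression $Q$, with $y\in Q\subseteq P$, such that $f(z+mv)=f(z)+w$ whenever $z,z+mv\in Q$.
\end{prop}

\begin{proof}
By Proposition~\ref{chain}, there are $m$ and $w$ such that $f(z+mv)-f(z)=w$ for $z=y+kmv$ and all large $k\in\N$. By Lemma~\ref{spread}(2), $w\in A$. The points of the class of $y$ modulo $m$ at which this equation fails form an $A$-definable set with finite trace. That set misses an $A$-definable interval $J$ containing the cut of $y$. Let $Q$ be the intersection of the class with $J$.
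\end{proof}

We call $w/m\in\Q\otimes R$ the \emph{slope} of $f$ at $y$. It does not depend on $m$ or $Q$, and it is additive in $f$. If the slope is $0$, then $f$ is constant on $Q$, and so $f(y)\in A$. Otherwise $f(Q)$ is an infinite $|w|$-progression.

\begin{cor}\label{contains}
\begin{enumerate}
\item If $y$ is generic in $P$ over $A$, every $A$-definable set containing $y$ contains a progression $Q$ as in Proposition~\ref{linear}.
\item Every infinite definable discrete $D\subseteq R$ contains an infinite progression.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply the proposition to the function equal to $v$ on the set and $0$ off it. For (2), let $D$ be $A$-definable, and take a generic $y$ in the cut of some point of $D\setminus A$. By Lemma~\ref{top}(2), the function $z\mapsto\fl z_D$ has nonzero slope at $y$.
\end{proof}

\subsection{Steps and slopes}

Let $V\subseteq\Q\otimes R$ be the $\Q$-vector space spanned by the steps.

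\begin{prop}\label{steps}
\begin{enumerate}
\item The scales are well ordered. If there are at least $n$ scales, then the burden and the dp-rank of $\mc R$ are at least $n$, and at least $n+1$ if $\mc R$ is densely ordered.
\item Any set containing exactly one step from each scale is a basis of $V$.
\item Every step belongs to $\dcl(\emptyset)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given steps $w_0\gg w_1\gg\cdots$, apply Lemma~\ref{down} to infinite based $w_i$-progressions. Cut the first off at some $s_0\gg w_0$, and for $i\geq1$ cut the $i$-th off at $w_{i-1}/2$ (rounded down). If the sequence ends with $w_{n-1}$ and $\mc R$ is densely ordered, add $Y_n=[0,w_{n-1}/2]$.

(2) Elements of distinct Archimedean classes are linearly independent. By (1), it suffices to show that for steps $v\asymp w$ there are positive integers $m,j$ such that $|mw-jv|$ is zero or is a step $\ll v$.

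Let $E_v,E_w$ be infinite based progressions with these steps, defined over $A$. Choose $y\in E_w$ above $\N w$ and below every positive element of $A$ that is $\gg w$. By Lemma~\ref{cut}(2), $y$ is generic in $E_w$, and its cut lies in $\hull(E_v)$. Apply Proposition~\ref{linear} to $f(z)=z-\fl z_{E_v}$. The increment of $f$ has the form $u=mw-jv$ with $j\in\Z$. Since $f(y)+ku\in[0,v)$ for all $k\in\N$, we have $u\ll v$, and so $j>0$. If $u\neq0$, then $|u|$ is a step.

(3) If a $\emptyset$-definable family contains an infinite $v$-progression, then $[v,Kv]$ contains one of its critical values. So each such family contributes finitely many scales. By (2), the set of steps is small. It is also invariant under automorphisms, so its elements are algebraic, hence definable, over $\emptyset$.
\end{proof}

By (3) and Lemma~\ref{prog}(2), every step is witnessed by a $\emptyset$-definable based progression. So all models of the theory have the same steps. By (2), if $u\asymp u'$ are nonzero elements of $V$, then $u-qu'\ll u$ for some $q\in\Q$.

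Together with (1), the next corollary refines \cite[Theorem 1.1]{DG2}.

\begin{cor}
If $D\subseteq R$ is definable and discrete and $D^{(n)}$ is infinite, then $d\geq n+1$.
\end{cor}

\begin{proof}
We find steps $w_0\gg\dots\gg w_n$ such that $D$ contains an infinite $w_0$-progression. For $n=0$ use Corollary~\ref{contains}(2). For $n>0$, induction gives an infinite $w_1$-progression in $D'$. By saturation, $D'$ then has infinitely many elements above some $t\gg w_1$. So $D^{[t]}$ is infinite, and Corollary~\ref{contains}(2) gives $w_0\geq t$.
\end{proof}

For $y$ generic in $P$ over $A$, let $W(y,P,A)$ be the set of slopes at $y$ of $A$-definable functions. It contains the step of $P$. It is a $\Q$-subspace of $V$, because we can divide a function by an integer, rounding down if necessary. Each of its positive elements in $R$ is a step. Let $\mc W$ be the collection of all the spaces $W(y,P,A)$.

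\begin{definition}
A set $\Sigma$ of steps is \emph{adequate} if it has a subset $\Sigma_0$ such that, for every $W\in\mc W$,
\begin{enumerate}
\item $W\cap\Sigma_0$ meets every scale that $W$ meets; and
\item $W\cap\Sigma_0$ is connected in the graph that joins $u$ and $u'$ when $u\not\asymp u'$ and $u+u'\in\Sigma$.
\end{enumerate}
\end{definition}

Since the scales are well ordered, (1) implies that $W\cap\Sigma_0$ spans $W$.

The set of all steps is adequate: let $\Sigma_0$ contain one step from each line of $V$ that contains a step. If $W$ meets only one scale, then $W$ is a line and $W\cap\Sigma_0$ is a singleton. Otherwise the graph is connected, because any two elements of $W\cap\Sigma_0$ from different scales are joined.

\subsection{Deducing Theorem~\ref{main}(1) from Proposition~\ref{linear}}\label{deduce}

Fix an adequate set $\Sigma$, with its subset $\Sigma_0$, and a small elementary substructure $M$. Let $\mc R_0$ be a structure on $R$ whose basic relations are $M$-definable in $\mc R$. Assume that they include $+$, $<$, constants for $M$, and all $\emptyset$-definable based progressions with step in $\Sigma$. Write $\dcl_0$ for its definable closure.

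By Lemma~\ref{prog}, if $u\in\Sigma$ and $m\geq1$, then every $A$-definable $mu$-progression is definable in $\mc R_0$ over $A$.

\begin{lem}\label{dcl}
Let $y$ be generic over $A\supseteq M$ in a progression $P$ with step $v\in\Sigma_0$. Then $\dcl(Ay)=\dcl_0(Ay)$.
\end{lem}

\begin{proof}
Let $W=W(y,P,A)$. Suppose that $u\ll u'$ are joined in $W\cap\Sigma_0$, and let $f,g$ be $A$-definable functions with slopes $u,u'$. We show that $f(y)$ and $g(y)$ are interdefinable over $A$ in $\mc R_0$.

Choose a progression $Q$ as in Proposition~\ref{linear} for both functions, and choose $a\in Q\cap A$. By induction, $|f(z)-f(a)|\leq|g(z)-g(a)|$ on $Q$. So there is an $A$-definable based $u'$-progression $E$ such that
\[h(z)=\fl{f(z)-f(a)}_{E\cup-E}\]
is defined on all of $Q$. As $u\ll u'$, the function $h$ changes value at most once on the points $y+kv\in Q$, $k\in\N$. Hence it has slope $0$, and after shrinking $Q$ we may assume that $h$ is constant on $Q$. Then $f(Q)$ lies in a half-open interval of length $u'$. In particular, $Q$ has a least element, which we rename $a$.

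Let $mv$ be the step of $Q$, and put $f_0=f-f(a)$ and $g_0=g-g(a)$. Then $E_1=g_0(Q)$ and $E_2=(f_0+g_0)(Q)$ are progressions with steps $mu'$ and $m(u+u')$. Both are definable in $\mc R_0$ over $A$. Since $0\leq f_0<u'$ on $Q$,
\[\{(f_0(z),g_0(z)):z\in Q\}=\{(p-\fl p_{E_1},\fl p_{E_1}):p\in E_2\}.\]
This is the graph of a bijection, which gives the interdefinability.

For each $u\in W\cap\Sigma_0$ choose an $A$-definable function $f_u$ of slope $u$, with $f_v$ the identity. By connectedness, every $f_u(y)$ lies in $\dcl_0(Ay)$. For any $A$-definable $f$, some finite integer combination $lf-\sum_u l_uf_u$ with $l>0$ has slope $0$. Its value at $y$ is then in $A$, and so $f(y)\in\dcl_0(Ay)$.
\end{proof}

Call a small definably closed $A\supseteq M$ \emph{good} if every $\mc R_0$-elementary map with domain $A$ is $\mc R$-elementary. The set $M$ is good. We will use the following observation.

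\medskip
\noindent$(*)$ \emph{If $A$ is good, $\dcl(Ay)=\dcl_0(Ay)$, and the $\mc R_0$-type of $y$ over $A$ determines its $\mc R$-type over $A$, then $\dcl(Ay)$ is good.}
\medskip

Indeed, after composing an $\mc R_0$-elementary map on $\dcl(Ay)$ with an automorphism of $\mc R$ over $M$, we may assume that it fixes $A$. It then preserves the $\mc R$-type of $y$ over $A$, and it commutes with the $\mc R_0$-definable functions that generate $\dcl(Ay)$.

\begin{lem}\label{extend}
Let $A$ be good, and let $x$ lie in a marked cut $\Gamma$ over $A$. There is a generic point $y\in\dcl_0(Ax)$ over $A$ such that $A_1=\dcl(Ay)=\dcl_0(Ay)$ is good. Moreover, if $x$ lies in a marked cut over $A_1$, then that cut has a smaller scale than $\Gamma$.
\end{lem}

\begin{proof}
By Lemma~\ref{exists}, some $y_0\in\Gamma$ is generic in a progression $P_0$, with step $v_0$ say. By adequacy, some $A$-definable $f$ has a slope $v\in\Sigma_0$ at $y_0$ with $v\asymp v_0$. Take $Q$ as in Proposition~\ref{linear} and $a\in Q\cap A$. Then $f(y_0)-f(a)\in Z_v$, and induction along $Q$ gives $y_0-a=O(f(y_0)-f(a))$. Hence $y_0-a\in H_v$.

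So $y_0$ lies in the hull of an $A$-definable $v$-progression $P$. Since $\Gamma+v=\Gamma$, this progression meets $\Gamma$. The point $y=\fl x_P$ is generic in $P$ and belongs to $\dcl_0(Ax)$. By Lemma~\ref{dcl}, Corollary~\ref{contains}(1) and $(*)$, the set $A_1$ is good.

If $x\notin A_1$, its cut over $A_1$ lies inside $(y,y+v)$. By Lemma~\ref{cut}(2), if this cut is marked, then its scale is $\ll v$.
\end{proof}

\begin{prop}\label{generate}
Every $M$-definable discrete $X\subseteq R^k$ is definable in $\mc R_0$ without parameters.
\end{prop}

\begin{proof}
Let $\bar x\in X$. By Corollary~\ref{proj}, each $x_i$ lies in an $M$-definable discrete set. So over any $A\supseteq M$, either $x_i\in A$ or the cut of $x_i$ is marked. Start with $A=M$ and apply Lemma~\ref{extend} repeatedly to $x_1$. The scales are well ordered, so after finitely many stages $x_1\in A$. Continue with $x_2,\ldots,x_k$.

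We reach a good set $A$ that contains $\bar x$ and is contained in $\dcl_0(M\bar x)$. Thus the $\mc R_0$-type of $\bar x$ determines its $\mc R$-type over $M$. By compactness, $\bar x$ lies in a subset of $X$ that is $\emptyset$-definable in $\mc R_0$. By compactness again, finitely many such subsets cover $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Let $M$ be the given structure, let $\Sigma$ be the set of all steps, and give $\mc R_0$ only the required basic relations. The formula supplied by Proposition~\ref{generate} defines $X$ in $M$ as well. Finite progressions occurring in it can be replaced by parameters.
\end{proof}

\subsection{Proof of the upper bounds in Theorem~\ref{count}}

It remains to find a small adequate set.

\begin{lem}\label{nested}
If $W_1,W_2\in\mc W$ meet a common scale, then one contains the other.
\end{lem}

\begin{proof}
Write $W_i=W(y_i,P_i,A_i)$, and take steps $w_i\in W_i$ with $w_1\asymp w_2$. We may assume that $H_{w_1}\subseteq H_{w_2}$. Let $f$ be an $A_1$-definable function of slope $w_1$ at $y_1$. For a suitable $a\in A_1$ we have $f(y_1)-f(a)\in Z_{w_1}\subseteq H_{w_2}$. So this element lies in the hull of a $\emptyset$-definable $w_2$-progression $E$. The slope of $z\mapsto\fl{f(z)-f(a)}_E$ at $y_1$ is a nonzero rational multiple of $w_2$. Thus $w=w_2$ belongs to both spaces.

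Suppose that there are steps $u_1\in W_1\setminus W_2$ and $u_2\in W_2\setminus W_1$. Choose $A_i$-definable functions $f_i,g_i$ with slopes $w,u_i$ at $y_i$. Choose progressions $Q_i$ for them as in Proposition~\ref{linear}, with the same $m$, and choose $a_i\in Q_i\cap A_i$. As $z$ runs through $Q_i$ from $a_i$ to $y_i$, the assignment
\[|f_i(z)-f_i(a_i)|\ \longmapsto\ |g_i(z)-g_i(a_i)|\]
is an $(mw,mu_i)$-link whose domain contains $c_i=|f_i(y_i)-f_i(a_i)|$.

By symmetry we may assume that $c_1\leq c_2$. By Lemma~\ref{prog} and Proposition~\ref{steps}(3), there is then a $\emptyset$-definable $(mw,mu_2)$-link $\lambda$ defined at $c_1$. The $A_1$-definable function $z\mapsto\lambda(|f_1(z)-f_1(a_1)|)$ has slope $\pm u_2$ at $y_1$. So $u_2\in W_1$, a contradiction.
\end{proof}

\begin{prop}\label{small}
If $1\leq d<\infty$, there is an adequate set with at most $2d-1$ elements.
\end{prop}

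\begin{proof}
The space $V$ has dimension $d$. By Lemma~\ref{nested}, for each scale met by some member of $\mc W$ there is a least member that meets it. Choose a step of that scale in that member, and let $\Sigma_0$ be the set of chosen steps. Then $|\Sigma_0|\leq d$, and $W\cap\Sigma_0$ meets every scale that $W$ meets.

Any two of the sets $W\cap\Sigma_0$ are nested or disjoint. Go through them in order of increasing size, adding edges inside each until it is connected, and never creating a cycle. This is possible because every earlier edge lies either inside the current set or outside it. The result is a forest on $\Sigma_0$, so it has at most $d-1$ edges. Let $\Sigma$ consist of $\Sigma_0$ and the sums $u+u'$ over its edges $\{u,u'\}$. Each such sum lies in some $W$, and so is a step.
\end{proof}

Now let $M$ be densely ordered of burden at most $n$. Proposition~\ref{steps} gives $d\leq n-1$. If $d=0$, all definable discrete sets are finite. Otherwise Propositions~\ref{small} and~\ref{generate} show that a set $\Sigma$ of at most $2d-1\leq2n-3$ steps suffices.

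For $v\in\Sigma$, choose a $\Q$-linear complement $C_v$ of $H_v\cap M$ in $M$, and put $G_v=(Z_v\cap M)\oplus C_v$, as in \cite[Section 3.3]{DG2}. This group has least positive element $v$, and every element of $M$ lies in $[g,g+v)$ for some $g\in G_v$. By \cite[Appendix]{Mi}, these properties imply $\langle M;+,<,G_v\rangle\equiv\langle\R;+,<,\Z\rangle$. Each based $v$-progression of $M$ is an initial segment of $G_v^{\geq0}$, and is therefore definable from $G_v$. This proves Theorem~\ref{count} except for optimality, which is Proposition~\ref{optimal}.

\section{Closed sets, dp-rank, and examples}

The open core of a densely ordered structure as in Theorem~\ref{main} is again strong and definably complete. It has the same discrete sets and the same steps, and it is locally o-minimal by Fact~\ref{basic}(2). So we may replace the structure by its open core before passing to a monster model.

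\begin{ass}
Until the last part of the proof of Theorem~\ref{rank}, we assume in addition that $\mc R$ is either discretely ordered or locally o-minimal.
\end{ass}

In the second case, if an $A$-definable set meets an unmarked cut $\Gamma$, then it contains an $A$-definable interval $J\supseteq\Gamma$, because its boundary is discrete. So an unmarked cut is a complete type over $A$.

\subsection{Proof of Theorem~\ref{main}(2)}

Suppose that $\mc R$ is densely ordered and $d\geq1$. Let $e$ be a step in the least scale, and let $I=[0,e]$. By Corollary~\ref{contains}(2), a definable discrete set of diameter $O(e)$ is finite. So every definable subset of $I$ is a finite union of points and intervals. This is the o-minimality assertion, and it gives definable choice for families of subsets of $I^k$ in the usual way.

Call $y$ \emph{remote} from $A$ if it lies in an unmarked cut $\Gamma$ over $A$ with $\Gamma+e=\Gamma$.

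\begin{lem}\label{remote}
Let $y$ be remote from $A$, with cut $\Gamma$.
\begin{enumerate}
\item If $(X_z)$ is an $A$-definable family and $X_{z+me}=X_z$ for some $z\in\Gamma$ and $m\geq1$, then $X_y$ is $A$-definable.
\item $\dcl(Ay)=A+\Q y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The equality holds on an $A$-definable interval $J\supseteq\Gamma$. Choose $a\in A\cap J$ and let $Y=\{z\in J:X_z=X_a\}$. Suppose that $a<y$; the other case is symmetric. Choose $z\in Y\cap[a,y]$ at distance less than $me$ from the supremum of this set. Then $z+me>y$, since otherwise $z+me$ would belong to the set and exceed its supremum. So $z\in\Gamma$. Thus $Y\supseteq\Gamma$, and $X_y=X_a$.

(2) Let $f$ be $A$-definable, and apply Proposition~\ref{chain} to the chain $y+ne$. For some $m$, the function $g(z)=f(z+me)-f(z)$ satisfies $g(z+me)=g(z)$ at some $z\in\Gamma$. By (1), $g(y)=w$ belongs to $A$, so $g$ equals $w$ on an interval containing $\Gamma$. If $w\neq0$, then $f$ maps an infinite $me$-progression onto a $|w|$-progression, so $|w|$ is a step.

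By Fact~\ref{basic}(3), $f$ is continuous on $\Gamma$. So $f([y,y+me])$ contains an interval of length $|w|$. If $w\gg e$, this interval contains an infinite $e$-progression. The least preimages of its points then form an infinite subset of $[y,y+me]$, which is discrete by Fact~\ref{basic}(1). This is impossible.

Thus $w=O(e)$, and Proposition~\ref{steps}(2) gives $w=qme$ with $q\in\Q$. Applying (1) to $f(z)-qz$, we get $f(y)-qy\in A$.
\end{proof}

The next lemma is related to the finiteness of discretely indexed families of subsets of $I^k$, which is used in \cite[Section 4]{F2}.

\begin{lem}\label{nonew}
If $y$ is generic over $A$ or remote from $A$, then every $Ay$-definable subset of $I^k$ is $A$-definable.
\end{lem}

\begin{proof}
Let $(X_z)$ be an $A$-definable family of subsets of $I^k$. If $y$ is generic, let $P$ be its progression and $v$ the step. If $y$ is remote, let $v=e$ and let $P$ be any infinite $e$-progression starting at $y$. Put $a_n=y+nv$.

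By Lemma~\ref{periodic}, there is $m$ such that for every $c\in I^k$ the set $\{n:c\in X_{a_n}\}$ is eventually $m$-periodic. Whenever $X_z\neq X_{z+mv}$, definably choose a point $c(z)$ in their symmetric difference. The coordinates of $c(z)$, for $z\in P$, form a discrete subset of $I$. So $c$ takes only finitely many values on $P$. It follows that $X_{a_{n+m}}=X_{a_n}$ for all large $n$. Now apply Lemma~\ref{spread}(2) or Lemma~\ref{remote}(1).
\end{proof}

To finish the proof, let $\mc R_0$ be as in Section~\ref{deduce}, with $\Sigma$ the set of all steps, and add all $M$-definable subsets of the powers of $I$ as basic relations. As in Proposition~\ref{generate}, it suffices to show that the $\mc R_0$-type of any tuple $\bar x$ determines its $\mc R$-type over $M$.

We enlarge a good set $A\subseteq\dcl_0(M\bar x)$, starting from $M$, until every $x_i$ belongs to $A+I$. Suppose that $x_i\notin A+I$. Then the cut $\Gamma$ of $x_i$ satisfies $\Gamma+e=\Gamma$. If $\Gamma$ is marked, apply Lemma~\ref{extend}. If it is not, then $x_i$ is remote, and we pass to $\dcl(Ax_i)$, which is good by Lemma~\ref{remote}(2) and $(*)$. The process stops because the scales are well ordered.

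We now have $\bar x=\bar a+\bar r$ with $\bar a$ in $A$ and $\bar r\in I^k$. By Lemma~\ref{nonew}, every $A$-definable subset of $I^k$ is $M$-definable. Let $\bar x'$ have the same $\mc R_0$-type as $\bar x$, and extend $\bar x\mapsto\bar x'$ to an $\mc R_0$-elementary map on $\dcl_0(M\bar x)$. Since $A$ is good, we may assume that this map fixes $A$. Then $\bar r$ and $\bar x'-\bar a$ lie in the same $M$-definable subsets of $I^k$, and hence in the same $A$-definable ones. So $\bar x$ and $\bar x'$ have the same $\mc R$-type over $A$.\qed

\subsection{Proof of Theorem~\ref{rank}}

In this subsection $Y$ is an infinite progression with step $v$. If $\mc R$ is densely ordered, $Y$ may also be an interval, and then we put $v=0$, $Z_0=R$ and $\fl z_Y=z$ for $z\in Y$. Let $s(Y)$ be the set of scales of those steps $w$ for which $v\ll w\ll z-z'$ for some $z,z'\in Y$.

\begin{lem}\label{split}
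Suppose that $Y$ has an ict-pattern of depth $\kappa$, where $2\leq\kappa\leq\omega$. Then there are a step $w$ with scale in $s(Y)$ and an infinite $w$-progression $Y_1\subseteq\hull(Y)$ such that $Y_1\times Y_2$ has an ict-pattern of depth $\kappa$, where $Y_2=Z_v\cap[-2w,2w]$.
\end{lem}

\begin{proof}
First let $X\subseteq Y$, with both sets $A$-definable. We claim that each $x\in X$ lies in an $A$-definable subset of $X$ of one of two kinds:
\begin{enumerate}
\item[(i)] the intersection of an interval or a point with a class of $Y$ modulo some $m$ (with $Y$ itself, if $v=0$);
\item[(ii)] a subset of the hull of an infinite $A$-definable $w$-progression contained in $\hull(Y)$, where $w\gg v$.
\end{enumerate}
If $x\in A$, or if the cut of $x$ is unmarked, we get (i). Otherwise let $w$ be the step given by Lemma~\ref{exists}. Either $w\gg v$, and we get (ii), or $x$ is generic in $Y$, and Corollary~\ref{contains}(1) gives (i).

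Now take a pattern $X_{t,j}\subseteq Y$, indexed by $j\in\Z$, whose rows of parameters are mutually indiscernible over the parameters of $Y$. Let $x$ realize the path $\eta=0$. Shrink each $X_{t,0}$ to a set of kind (i) or (ii) containing $x$, using the same formula throughout the row. The point $x$ still realizes the zero path, so by mutual indiscernibility we still have an ict-pattern.

In a row of kind (i) the class is constant, so we may replace the sets by the corresponding intervals. In a row of kind (ii) the step $w$ is constant, by Proposition~\ref{steps}(3). Let $J_j$ be the hulls of the progressions in that row. If they are pairwise disjoint, we may replace the sets by the intervals $J_j$. Linear orders are dp-minimal \cite{S1}, so an ict-pattern cannot have two rows of intervals. Hence in some row of kind (ii) the $J_j$ are not pairwise disjoint. By indiscernibility, they all meet $J_0$.

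By Lemma~\ref{prog}(2) and (3), all the $J_j$ lie in the hull of one $w$-progression $P$. The scale of $w$ belongs to $s(Y)$, and the pattern lies in $Y\cap\hull(P)$. Put $Y_1=P\cap\hull(Y)$. The set $Y_2$ is definable because $Y$ is longer than $2w$. For $x\in Y\cap\hull(P)$, let $p(x)$ be the nearest point of $Y_1$, taking the smaller one in case of a tie. Then
\[x\longmapsto\bigl(p(x),\ x-\fl{p(x)}_Y\bigr)\]
is a definable injection into $Y_1\times Y_2$.
\end{proof}

In this lemma, $s(Y_1)$ lies in the part of $s(Y)$ above the scale of $w$, and $s(Y_2)$ lies in the part below it. So Fact~\ref{subadd} and induction on $|s(Y)|$ give
\begin{equation}\label{bound}
\dpr(Y)\leq1+|s(Y)|\qquad\text{when $s(Y)$ is finite.}
\end{equation}
Take $Y=R$. If $\mc R$ is discretely ordered, $s(R)$ contains all scales except the least. If $\mc R$ is densely ordered, it contains all of them. Together with Proposition~\ref{steps}(1), this gives the stated values of the dp-rank, and also the last sentence of the theorem.

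Next, suppose that some $Y$ has an ict-pattern of depth $\omega$. Choose $Y$ so that the order type of $s(Y)$ is least, and apply Lemma~\ref{split}. The order type of $s(Y_2)$ is smaller, so $Y_2$ has no such pattern. By Fact~\ref{subadd}, $Y_1$ has one, and the order type of $s(Y_1)$ is again least. Iterating, we obtain infinite progressions with decreasing hulls and steps $w_1\ll w_2\ll\cdots$. This contradicts Lemma~\ref{up}. Hence $\mc R$ is strongly dependent.

For the last part, let $\mc R$ be densely ordered of finite dp-rank $d+1$, and drop the assumption of local o-minimality. The sets used in Proposition~\ref{steps}(1) give a definable injection
\[Y_0\times\dots\times Y_{d-1}\times[0,s]\to R\]
with each $Y_i$ infinite and $s>0$. So $[0,s]$ has dp-rank $1$.

Suppose that a definable set $X$ is dense and codense in an interval. After a translation, we may take the interval to be $(-r,r)$ with $2r\leq s$. The convex subgroup $C=\{x:x\ll r\}$ is nontrivial, divisible and externally definable. As $\mc R$ is NIP, Shelah's theorem (see \cite[Chapter 3]{S2}) says that the externally definable sets are closed under projection. So the sets definable in the structure induced on $C$ are externally definable in $\mc R$. By compactness, an ict-pattern of depth $2$ for that structure would give one in $[-r,r]$. The induced structure is therefore dp-minimal.

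By Simon's theorem \cite[Theorem 3.6]{S1}, every infinite definable unary set in a dp-minimal expansion of a divisible OAG has interior. This fails for $X\cap C$. So no such $X$ exists, and every definable unary set has nowhere dense boundary. That boundary is discrete by Fact~\ref{basic}(1), so $\mc R$ is locally o-minimal. The converse was proved above.\qed

\subsection{Examples}\label{examples}

Let $\sR$ be an $\aleph_1$-saturated elementary extension of $\langle\R;+,\cdot,<,\Z\rangle$. Fix $d\geq1$ and a positive $N\in\sZ$ divisible by every standard positive integer. Put $v_j=N^{j-1}$. Each $x\in\sR$ has a unique expansion
\[x=\sum_{j=1}^dk_j(x)v_j+r(x),\qquad k_j(x)\in\sZ,\quad 0\leq r(x)<1,\quad 0\leq k_j(x)<N\ \text{ for }j<d.\]
Let $\mc M_d$ be the structure on $\sR$ whose definable sets are those that become definable in $\langle\sR;+,<,\sZ\rangle$ when written in these coordinates. It defines $+$ and $<$, and it is definably complete.

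The structure $\langle\R;+,<,\Z\rangle$ has dp-rank $2$ \cite[Section 3.1]{DG1}. So it has one scale and is locally o-minimal, and by \eqref{bound} the sets $\Z$ and $[0,1)$ have dp-rank $1$ in it. By Fact~\ref{subadd}, $\mc M_d$ has dp-rank at most $d+1$. Hence, by Proposition~\ref{steps}, any reduct of $\mc M_d$ that defines $+$, $<$ and the groups $v_j\sZ$ has burden and dp-rank exactly $d+1$. Such a reduct has exactly $d$ scales, and $v_1,\ldots,v_d$ is a basis of its space $V$.

\begin{prop}
The structure $\mc M_d$ defines a discrete set $D$ with $D^{(d-1)}$ infinite. The structure $\mc M_2$ defines a discrete set $D$ such that $D'$ meets infinitely many Archimedean classes.
\end{prop}

\begin{proof}
Choose $c\in\sZ$ with $1\ll c\ll N$ and $c>0$. Let $D_1=\sZ\cap[1,c]$. Given $D_i$, with increasing enumeration $g_i\colon\sZ\cap[0,2^{i-1}c)\to D_i$, put
\[D_{i+1}=\{(k+1)N^i,\ (k+1)N^i+g_i(k)\ :\ k\in\sZ,\ 0\leq k<2^{i-1}c\}.\]
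Inductively, $D_i$ and $g_i$ are definable in $\mc M_d$ for $i\leq d$, and the elements of $D_i$ are positive and $\ll N^i$. We have
\[D_{i+1}'=D_i\cup\bigl(N^i-(D_i\setminus\{\max D_i\})\bigr).\]
It follows that for $1\leq j<i$ the set $D_{i+1}^{(j+1)}$ consists of $D_i^{(j)}$ and one further point $\asymp N^i$. Hence $D_{i+1}^{(i)}\supseteq D_i^{(i-1)}$ for all $i\geq1$, and $D_d^{(d-1)}$ is infinite. Also $D_2'\supseteq D_1$, and $D_1$ meets infinitely many Archimedean classes.
\end{proof}

Thus $D^{(n)}$ can be infinite in a densely ordered structure of burden $n+2$, the least value allowed by \cite[Theorem 1.1]{DG2}. The second assertion answers \cite[Question 1.2]{DG2}.

Finally, choose positive elements $1=L_0\ll L_1\ll\dots\ll L_{d-1}\ll N$ of $\sZ$. Let $\mc N_d$ be the expansion of $\langle\sR;+,<\rangle$ by the groups $v_j\sZ$, for $1\leq j\leq d$, and the progressions
\[E_i=\{k(v_i+v_{i+1}):k\in\sZ,\ 0\leq k\leq L_i\}\qquad(1\leq i<d).\]
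It is a reduct of $\mc M_d$, and has burden $n=d+1$.

\begin{prop}\label{optimal}
Let $\Sigma$ be a set of steps of $\mc N_d$ such that every definable discrete set is definable from $+$, $<$ and progressions of $\mc N_d$ with steps in $\Sigma$. Then $|\Sigma|\geq2d-1=2n-3$.
\end{prop}

\begin{proof}
Give a step $w=\sum_jq_jv_j$ the \emph{label} $j$ if $w\in\Q v_j$. Otherwise give it the label $i^*$, where $i<d$ is least with $q_i\neq0$. There are $2d-1$ labels, and we show that each occurs in $\Sigma$. It suffices to consider based progressions. By induction in $\sR$, such a progression has the form $\{kw:k\in\sZ,\ 0\leq k\leq\ell\}$, where the \emph{length} $\ell$ may be $\infty$.

\emph{A supply of automorphisms.} Suppose that we are given finitely many parameters, which we take to include the maxima of the bounded progressions under consideration. The $\Q$-span of $1$, $N$ and the digits $k_j$ of the parameters meets only finitely many Archimedean classes. Choose a positive $c\in\sZ$ outside these classes, with $1\ll c\ll N$. We can do so between any two prescribed bounds $a\ll b$ in this range. There is then an additive map $\chi\colon\sZ\to\Q$ with $\chi(c)=1$ that vanishes on that span and on all $k\ll c$.

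The maps $\chi\circ k_j$ are additive, since $\chi$ kills the carries $1$ and $N$. Fix a positive $c'\ll c$ in $\sZ$ that is divisible by all standard positive integers. For $u_j\in\Q v_j\cup\{c'v_j\}$ put
\[\Psi(x)=\sum_j\chi(k_j(x))u_j,\qquad\Theta=\mathrm{id}+\Psi.\]
If $x\ll cv_j$, then $\chi(k_j(x))=0$. Hence $\Psi(x)\ll x$ for all $x\neq0$. Also $\Psi^2=0$. So $\Theta$ is an automorphism of the ordered group, and it fixes the parameters. For $w=\sum_jq_jv_j$ and $k\in\sZ$ with $0\leq k<N$, we have
\[\Theta(kw)=kw+\chi(k)\sum_jq_ju_j.\]

\emph{The labels $i^*$.} Let $\Theta_i$ be given by $u_j=c'v_j$ for $j\leq i$ and $u_j=0$ for $j>i$. It preserves every group $v_j\sZ$, and therefore the progressions with labels $1,\ldots,d$. Write $w_{\leq i}=\sum_{j\leq i}q_jv_j$, so that $\Theta_i(kw)=kw+\chi(k)c'w_{\leq i}$. Then $\Theta_i$ preserves a $w$-progression of length $\ell<N$ if $\ell\ll c$ or if $w_{\leq i}\in\{0,w\}$. On the other hand, if $w$ has label $i^*$, then $\Theta_i(cw)\notin w\sZ$, because $0\neq c'w_{\leq i}\ll w$.

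When $c\gg L_i$, it follows that $\Theta_i$ is an automorphism of $\mc N_d$. So every definable progression with label $i^*$ has length $O(L_i)$. Otherwise we could choose $c$ with $L_i\ll c\ll\min(\ell,N)$, and $\Theta_i$ would move the progression while fixing its parameters.

Suppose that $\Sigma$ omits the label $i^*$. Consider a definition of $E_i$ from progressions with steps in $\Sigma$, and choose $c$ with $L_{i-1}\ll c\ll L_i$. Then $\Theta_i$ preserves all the progressions used. Indeed, those with label $l^*$ for $l<i$ have length $\ll c$, and those with label $l^*$ for $l>i$ have $w_{\leq i}=0$. But $\Theta_i$ does not preserve $E_i$, a contradiction.

\emph{The labels $j$.} Suppose that $\Sigma$ omits the label $j$, and consider a definition of $v_j\sZ$ from progressions with steps in $\Sigma$. Choose $c\gg L_{d-1}$, and take $u_j=v_j/2$ and $u_l=0$ for $l\neq j$. Then $\Theta$ fixes pointwise the progressions with starred labels, and also the groups $v_l\sZ$ for $l>j$. It preserves $v_l\sZ$ for $l<j$, since $\Q v_j\subseteq v_l\sZ$. So it preserves all the progressions used. But $\Theta(cv_j)=cv_j+v_j/2\notin v_j\sZ$, a contradiction.
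\end{proof}

\end{document}
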